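\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Missing digits points near manifolds and Hausdorff dimension]{Missing digits points near manifolds\\ under Hausdorff dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Yu proved that $\lambda(M^\delta)\ll\delta^{n-\dim M}$ when $M\subset\R^n$ is a manifold of finite type and $\lambda$ has large Fourier $l^1$-dimension. He conjectured that for missing digits measures a large Hausdorff dimension suffices. We prove this conjecture for all bases, digit sets and codimensions, with explicit thresholds. For plane curves we also show that
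\begin{enumerate}
\item the optimal threshold for curves of type $\ell\geq12$ is $2-1/\ell$;
\item dimension greater than $3/2$ suffices, whatever the type, if the curve has no rational tangent at a point of the missing digits set.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the amount of mass that a missing digits measure can place near a curved manifold. We begin with three special cases of the results. In each of them $K\subset[0,1]^n$ is a missing digits set with arbitrary base and digits, $\lambda$ is its natural probability measure, and $M^\delta$ is the $\delta$-neighbourhood of $M$.

\begin{thmx}\label{A}
Suppose that $n=2$ and $\Haus K>7/4$, or that $n\geq3$ and $\Haus K>(n+2)/2$. Then every sphere $M\subset\R^n$ satisfies
\[
\lambda(M^\delta)\ll\delta,
\]
uniformly in its centre, and $M\cap K$ has finite $(\Haus K-1)$-dimensional Hausdorff measure.
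\end{thmx}
\begin{rem*}
This covers the Sierpi\'nski carpet and the Menger sponge. No such statement holds for general AD-regular measures, as a diffeomorphism can carry a line segment in $K$ onto a circular arc.
\end{rem*}

\begin{thmx}\label{B}
Suppose that $n=2$ and $\Haus K>3/2$. Let $M$ be a circle whose tangent has irrational slope at every point of $M\cap K$. Then $\lambda(M^\delta)\ll\delta$.
\end{thmx}
\begin{rem*}
For a given radius, the excluded centres form a countable union of translates of $K$. Vertical tangents count as rational.
\end{rem*}

\begin{thmx}\label{C}
Let $\ell\geq12$ be even and let $M$ be the curve $x^\ell+(y-1)^\ell=1$. Then $\lambda(M^\delta)\ll\delta$ whenever $\Haus K>2-1/\ell$, and this threshold cannot be lowered. If the digit set is a Cartesian product, the same holds for all even $\ell\geq4$.
\end{thmx}

\subsection{The counting problem}
Let $M\subset\R^n$ be a compact piece of a manifold of finite type. The Fourier transforms of smooth surface measures on $M$ are $O(|\xi|^{-\sigma(M)})$ for some $\sigma(M)>0$. One has $\sigma(M)=1/\ell$ for plane curves of type $\ell$, and $\sigma(M)=(n-1)/2$ for hypersurfaces with non-vanishing Gaussian curvature. The main theorem of Yu \cite[Theorem 2.5]{Yu} gives
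\begin{equation}\label{main}
\lambda(M^\delta)\ll\delta^{n-\dim M}
\end{equation}
for every compactly supported probability measure with $\dim_{l^1}\lambda>n-\sigma(M)$. Here $\dim_{l^1}\lambda$ is the supremum of those $a$ for which
\[
\sup_{v\in[0,1]^n}\ \sum_{\xi\in\Z^n,\,|\xi|\leq X}|\hat\lambda(\xi+v)|\ll X^{n-a}.
\]
The hypothesis is verified in \cite{Yu} for large bases and very structured digit sets. It can fail for missing digits sets of almost full dimension, see Proposition \ref{QR}. Yu posed the following problem.

\begin{conj}[{\cite[Conjecture 10.1]{Yu}}]\label{weak}
For each $M$ of finite type there is a threshold smaller than $n$ such that \eqref{main} holds for all missing digits measures whose Hausdorff dimension exceeds it.
\end{conj}

In the same section he suggests that his results hold with $\Haus$ in place of $\dim_{l^1}$. For the main theorem this is the following stronger statement.

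\begin{conj}\label{strong}
The threshold can be taken to be $n-\sigma(M)$.
\end{conj}

We prove Conjecture \ref{weak} in full. We prove Conjecture \ref{strong} for plane curves of type at least $12$, and for all plane curves of finite type without rational tangents at points of $K$. We do not settle Conjecture \ref{strong} in general. The remaining cases are discussed in Section \ref{further}.

\section{Results in this paper}
\subsection{Missing digits sets and measures}
Let $p\geq2$ be an integer and let $D\subset\{0,\dots,p-1\}^n$ be non-empty. The missing digits measure $\lambda$ is the law of $\sum_{i\geq1}p^{-i}\mathbf d_i$, where the $\mathbf d_i$ are independent and uniform on $D$. Its support $K$ has Hausdorff dimension $s=\log\#D/\log p$, and $\lambda$ is AD-regular with exponent $s$.

\subsection{Manifolds of finite type}
Let $M\subset\R^n$ be a smooth submanifold of dimension $d\geq1$ and codimension $k\geq1$. Its \emph{type} at $x$ is the least $\ell$ such that every non-zero linear function, restricted to $M$, has a non-zero derivative at $x$ of some order between $1$ and $\ell$. The type of a compact piece is the largest type of its points.

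\begin{defn}
We say that $M$ has \emph{exponent} $\kappa>0$ if the following holds for each compact $M_0\subset M$. Uniformly over unit vectors $\xi$, the set of $x\in M_0$ at which the projection of $\xi$ to $T_xM$ has length at most $\eps$ has surface measure $\ll\eps^\kappa$.
\end{defn}

Necessarily $\kappa\leq d$. A manifold of type at most $\ell$ has exponent $1/(\ell-1)$. This follows from compactness and van der Corput's sublevel set estimate, applied to a first derivative of $x\mapsto\xi\cdot x$; compare \cite[Chapter VIII]{Stein}. A hypersurface with non-vanishing Gaussian curvature has exponent $n-1$, because its Gauss map is a local diffeomorphism.

\subsection{Results}
We prove a property that is stronger than \eqref{main}. Write $\check\mu$ for the reflection of $\mu$ in the origin.

\begin{defn}
We say that $\lambda$ is \emph{equidistributed around} $M$ if $\lambda*\check\mu$ has a H\"older continuous density for every smooth, compactly supported surface measure $\mu$ on $M$.
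\end{defn}

Suppose that this holds. Let $M_0\subset M$ be compact, and choose $\mu\geq0$ with positive density on $M_0$. Then
\[
\delta^d\lambda((M_0+z)^\delta)\ll\lambda*\check\mu(B(z,2\delta))\ll\delta^n.
\]
So \eqref{main} holds uniformly over the translates of $M_0$. In the same way $\lambda((M+z)^\delta)\gg\delta^k$ for small $\delta$, whenever $z$ lies in the non-empty open set on which the density is positive.

\begin{thm}\label{general}
Let $M\subset\R^n$ have codimension $k$ and exponent $\kappa$. Every missing digits measure with
\[
n-s<\max\left\{\frac{\kappa-k}{2},\ \min\left\{\frac{\kappa}{4},\frac{\kappa^2}{2n}\right\}\right\}
\]
is equidistributed around $M$.
\end{thm}

\begin{cor}\label{cor}
A missing digits measure is equidistributed around $M$ if
\begin{enumerate}
\item $M$ has type at most $\ell$ and $s>n-\frac{1}{2n(\ell-1)^2}$, or
\item $M$ is a hypersurface with non-vanishing Gaussian curvature, and $s>7/4$ when $n=2$, $s>(n+2)/2$ when $n\geq3$.
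\end{enumerate}
In particular, Conjecture \ref{weak} is true.
\end{cor}

In the plane we obtain more.

\begin{thm}\label{plane}
Let $M\subset\R^2$ be a smooth curve of type $\ell<\infty$ at a point $x_0$. Then $\lambda$ is equidistributed around a neighbourhood of $x_0$ in $M$ in each of the following cases.
\begin{enumerate}
\item The tangent at $x_0$ has irrational slope and $s>3/2$.
\item $s>2-1/\max\{\ell,12\}$.
\item The tangent at $x_0$ is parallel to an axis, $D$ is a Cartesian product, and $s>2-1/\max\{\ell,4\}$.
\end{enumerate}
\end{thm}

For $\ell\geq3$ the threshold in (1) is lower than $2-\sigma(M)$. Thus above dimension $3/2$, flatness matters only at rational tangents.

The first part of the next statement is essentially \cite[Theorem 2.12]{Yu}. The second part shows that Corollary \ref{cor}(2) is within $1/2$ of the optimal threshold.

\begin{prop}[Sharpness]\label{sharp}
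\leavevmode
\begin{enumerate}
\item Let $M\subset\R^2$ pass through the origin with type $\ell$ and a horizontal tangent. Then \eqref{main} fails for some missing digits measures with product digit sets and $s$ arbitrarily close to $2-1/\ell$.
\item For each $n\geq2$ there is a hypersurface with non-vanishing Gaussian curvature for which the same holds with $(n+1)/2$.
\end{enumerate}
\end{prop}

\subsection{Comparison with the Fourier $l^1$-dimension}
These results cannot be obtained by estimating $\dim_{l^1}$ more carefully.

\begin{prop}\label{QR}
Let $p$ be an odd prime and let $D$ be the $n$-fold product of the set of non-zero quadratic residues modulo $p$. As $p\to\infty$,
\[
s=n-o(1),\qquad\dim_{l^1}\lambda\leq n/2+o(1).
\]
\end{prop}

Since $\sigma(M)\leq(n-1)/2$, for large $p$ these measures satisfy the hypothesis of \cite[Theorem 2.5]{Yu} for no manifold. They also disprove \cite[Conjecture 2.17]{Yu}.

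\section{Other related works}
Shmerkin \cite{Sh} and Wu \cite{Wu} proved slicing theorems for lines that lose a factor $\delta^{-\eps}$. For generic translates of a manifold there are the classical intersection theorems, see \cite[Chapter 7]{Ma}. The estimate \eqref{main} concerns a prescribed manifold and allows no loss. We know of no earlier proof of it from a hypothesis on the Hausdorff dimension alone.

Chow, Varj\'u and Yu \cite{CVY} give an algorithm for computing $\dim_{l^1}$. Banaji and Yu \cite{BY} prove Fourier decay and $L^2$ densities for nonlinear images of self-similar measures under dimension hypotheses. Algom, Rodriguez Hertz and Wang \cite{ARW} prove absolute continuity of prescribed projections of other fractal measures by estimating Littlewood--Paley pieces in $L^1$. Here such pieces must be estimated in $L^\infty$.

Several of our tools have a history.
\begin{itemize}
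\item Linearising on the pieces of a self-similar measure goes back to Kaufman \cite{Ka}; see also \cite{MS,BY}.
\item The term $(\kappa-k)/2$ in Theorem \ref{general} comes from the $L^2$ and Sobolev method for projections, as in \cite{PS}. For the other term we use Vinogradov's device of completing a sparse sum after applying Cauchy--Schwarz.
\item Theorem \ref{plane}(1) relies on Shmerkin's theorem. Lemma \ref{flat} is a flattening estimate in the spirit of \cite{Bo,Ho,RS}.
\item In Lemma \ref{iter}, successive digits of a parameter act on successive scales, as they do in the Erd\H os--Kahane argument \cite{PSS}.
\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Notation}
Put $e(x)=e^{2\pi ix}$ and
\[
t=n-s,\qquad\beta=s-k=d-t.
\]
Implied constants, and constants called $C$, may depend on $\lambda$, $M$, fixed test functions and fixed exponents. They never depend on scales or on the translation $z$. The total mass of $\nu$ is $\|\nu\|$.

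Let $D_j=\{\sum_{i<j}p^i\mathbf d_i:\mathbf d_i\in D\}\subset\Z^n$. This set has $p^{sj}$ elements, and
\begin{equation}\label{ss}
\int g\,d\lambda=p^{-sj}\sum_{a\in D_j}\int g(p^{-j}(a+x))\,d\lambda(x).
\end{equation}
This identity, the bound $\lambda(B(x,r))\ll r^s$, and Sections \ref{red} and \ref{linsec} remain valid for any $D\subset\Z^n$ whose elements are distinct modulo $p$.

\subsection{Quoted results}
For a cube $Q\subset\R^k$ of side $r$ and $1\leq q<\infty$, Sobolev's inequality gives
\begin{equation}\label{sob}
\sup_Q|g|^q\ll r^{-k}\sum_{|\iota|\leq k}\int_Q|r^{|\iota|}\partial^\iota g|^q.
\end{equation}
For a finite measure $\nu$ on $\R^n$ and $|g|\leq1$, Plancherel's theorem gives
\begin{equation}\label{energy}
\int_{|\xi|\leq X}|\widehat{g\nu}(\xi)|^2\,d\xi\ll X^n\|\nu\|\sup_x\nu(B(x,1/X)).
\end{equation}

Let $g$ be real and smooth on an interval $V$. By \cite[Theorems 2.1 and 2.2]{GK},
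\begin{equation}\label{vdc}
\sum_{v\in V\cap\Z}e(g(v))\ll
\begin{cases}
|V|\rho^{1/2}+\rho^{-1/2}&\text{if }|g''|\asymp\rho\leq1,\\
\rho^{-1}&\text{if $g'$ is monotone and }\rho\leq|g'|\leq1/2.
\end{cases}
\end{equation}

Let $Z$ be a sum of $r$ independent centred random variables, each bounded by $A$, and let $v^2$ be its variance. The inequalities of Hoeffding and Berry--Esseen give, for $x>0$ and every interval $V$,
\begin{equation}\label{prob}
\mathbb P(|Z|>xA\sqrt r)\leq2e^{-x^2/2},\qquad\mathbb P(Z\in V)\ll(|V|+A)/v.
\end{equation}

\begin{thm}[Shmerkin {\cite[Theorem 1.11 and Lemma 1.7]{Sh}}]\label{shm}
Let $\nu$ be the law of $\sum_{i\geq1}p^{-i}Y_i$, where the $Y_i$ are independent and uniform on a finite set of at least $p$ real numbers. Suppose that, for some $c>0$ and infinitely many $j$, different choices of $Y_1,\dots,Y_j$ give partial sums at distance at least $c^j$. Then $\nu(B(y,r))\ll_\eps r^{1-\eps}$ for every $\eps>0$, uniformly in $y$.
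\end{thm}

\subsection{Reduction to oscillating test functions}\label{red}
Equidistribution is a local property. After permuting coordinates we may assume that $M$ is the graph of a smooth map $\phi:U\to\R^k$, where $U\subset\R^d$ is an open ball. Write $x=(x',x'')\in\R^d\times\R^k$. For $\chi\in C_c^\infty(U)$ and $h\in C_c^\infty(\R^k)$ put
\[
I_N=p^{kN}\int\chi(x'-z')\,h\bigl(p^N(x''-z''-\phi(x'-z'))\bigr)\,d\lambda(x).
\]

Call $\alpha\geq0$ \emph{admissible} if $I_N\ll p^{\alpha N}$ for all $\chi$ and $h$. This means that the $O(p^{-N})$-neighbourhood of any compact piece of $M+z$ has measure $\ll p^{(\alpha-k)N}$. By \eqref{ss}, such a neighbourhood then contains $\ll p^{(\beta+\alpha)N}$ points of $p^{-N}D_N$.

The part of this neighbourhood above a ball of radius $r\geq p^{-N}$ is covered by $O((rp^N)^d)$ balls of radius $p^{-N}$. Its measure is therefore
\begin{equation}\label{triv}
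\ll r^dp^{(t-k)N}.
\end{equation}
In particular $t$ is admissible. Call $h$ \emph{oscillating} if its moments of order at most $n$ vanish.

\begin{lem}\label{boot}
Let $0<\gamma<1$. Suppose that $I_N\ll p^{(\alpha-\gamma)N}$ for every admissible $\alpha$, every $\chi$ and every oscillating $h$. Then $\lambda$ is equidistributed around $M$.
\end{lem}
\begin{proof}
Let $h^+(v)=p^kh(pv)$, so that $I_N(h^+)=I_{N+1}(h)$. If the moments of $h$ of order less than $r$ vanish, then those of $h^+-p^{-r}h$ of order at most $r$ vanish. For $r\geq1$ we have $-r<\alpha-\gamma$, so the bound $I_{N+1}-p^{-r}I_N\ll p^{(\alpha-\gamma)N}$ implies $I_N\ll p^{(\alpha-\gamma)N}$. By downward induction on $r$, the assumed estimate holds whenever $\int h=0$. Hence for every $h$,
\[
I_{N+1}-I_N\ll p^{(\alpha-\gamma)N}.
\]
If $\alpha\geq\gamma$, it follows that $\alpha-\gamma/2$ is admissible. After finitely many steps we reach $\alpha<\gamma$.

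Then $I_N$ converges at a geometric rate, uniformly in $z$. Its Lipschitz constant in $z$ is $O(p^{(k+1)N})$, so the limit is H\"older continuous. If $\int h=1$, then $I_N\,dz$ converges weakly to $\lambda*\check\mu$, where $\mu$ is the lift of $\chi(u)\,du$ to $M$.
\end{proof}

From now on we take $z=0$. Translating $\phi$ and $\chi$ changes none of the constants below.

\subsection{Linearisation}\label{linsec}
For a $k\times d$ matrix $\theta$ in a bounded set, let $\pi_\theta x=x''-\theta x'$ and
\[
f_L(\theta,y)=p^{kL}\int h\bigl(p^L(\pi_\theta x+y)\bigr)\,d\lambda(x).
\]
This vanishes unless $y\ll1$. By \eqref{ss},
\begin{equation}\label{rec}
f_{j+L}(\theta,y)=p^{-\beta j}\sum_{a\in D_j}f_L(\theta,\pi_\theta a+p^jy).
\end{equation}
Given an integer $\tau$ and $b\in\Z^n$, put
\[
u_b=p^{-\tau}b',\qquad\theta_b=\phi'(u_b),\qquad y_b=b''-p^\tau\phi(u_b).
\]
If $\alpha$ is admissible and $N/2\leq\tau\leq N$, then
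\begin{equation}\label{lin}
I_N=p^{-\beta\tau}\sum_{b\in D_\tau}\chi(u_b)f_{N-\tau}(\theta_b,y_b)+O(p^{\alpha N+N-2\tau}).
\end{equation}
Indeed, at the point $p^{-\tau}(b+x)$ the argument of $h$ in $I_N$ is $p^{N-\tau}(\pi_{\theta_b}x+y_b)+O(p^{N-2\tau})$, and $\chi$ equals $\chi(u_b)+O(p^{-\tau})$. So the two integrands differ by $O(p^{N-2\tau})$. Both vanish outside an $O(p^{-N})$-neighbourhood of a compact piece of $M$.

\section{Proof of the results}
\subsection{A mean square estimate, proof of Theorem \ref{general}}
Let $\alpha$ be admissible and let $h$ be oscillating. Write $N=\tau+j+L$ with $j+L\leq\tau$. By \eqref{lin} and \eqref{rec},
\[
I_N\ll p^{-\beta(\tau+j)}\sum_{\substack{b\in D_\tau\\u_b\in\supp\chi}}\sum_{a\in D_j}|f_L(\theta_b,\pi_{\theta_b}a+p^jy_b)|+p^{\alpha N+N-2\tau}.
\]
For a non-zero term, the point $p^{-\tau-j}(p^jb+a)$ is within $O(p^{-\tau-j})$ of $M$. So there are $\ll p^{(\beta+\alpha)(\tau+j)}$ such terms. They have $y_b\ll1$, which leaves $O(1)$ choices of $b''$ for each $b'$. We apply Cauchy--Schwarz and then drop the digit conditions on $a$ and $b$. This gives
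\begin{equation}\label{cs}
I_N\ll\bigl(p^{(\alpha+t)(\tau+j)}\Sigma\bigr)^{1/2}+p^{\alpha N+N-2\tau},
\end{equation}
where
\[
\Sigma=p^{-d(\tau+j)}\sum_u\ \sup_y\sum_{a\in\Z^n,\,|a|\leq Cp^j}|f_L(\theta,\pi_\theta a+y)|^2.
\]
Here $u$ runs over $p^{-\tau}\Z^d\cap\supp\chi$, and $\theta=\phi'(u)$. Put $T_u\xi=\xi'+\theta^{\mathsf T}\xi''$. Its length is comparable to that of the projection of $\xi$ to the tangent space above $u$.

\subsubsection*{Step 1: lattice points}
Divide $\R^k$ into cubes $Q$ of side $p^{-L}$. The number of $a$ with $\pi_\theta a+y\in Q$ is at most
\[
\#\{v\in\Z^n:|v'|\leq Cp^j,\ |\pi_\theta v|\leq Cp^{-L}\}.
\]
Majorise this by $\sum_vg(p^{-j}v',p^L\pi_\theta v)$, where $g\geq0$ is a Schwartz function with $\hat g$ supported in the unit ball. By Poisson summation it is $\ll p^{dj-kL}A(u)$, where
\[
A(u)=\#\{\zeta\in\Z^n:|\zeta''|\leq p^L,\ |T_u\zeta|\leq p^{-j}\}.
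\]
Therefore
\[
\Sigma\ll p^{-d\tau}\sum_uA(u)E(u),\qquad E(u)=p^{-kL}\sum_Q\sup_Q|f_L(\theta,\cdot)|^2.
\]

\subsubsection*{Step 2: Plancherel}
By \eqref{sob} and Plancherel's theorem,
\[
E(u)\ll\int_{\R^k}(1+p^{-L}|\eta|)^{2k}|\hat h(p^{-L}\eta)|^2|\hat\lambda(-\theta^{\mathsf T}\eta,\eta)|^2\,d\eta.
\]
For $\xi\in\Z^n$, let $c(\xi)$ be the supremum of $|\hat\lambda|$ on $\xi+[0,1]^n$, and let $r_\xi=p^{-L}(1+|\xi|)$. By \eqref{sob} and \eqref{energy}, $\sum_{|\xi|\leq X}c(\xi)^2\ll X^t$ for $X\geq1$. As $h$ is oscillating,
\begin{equation}\label{E}
E(u)\ll\sum_{\xi:\,|T_u\xi|\leq C}\min\{r_\xi,r_\xi^{-1}\}^{2n}c(\xi)^2.
\end{equation}

\subsubsection*{Step 3: curvature}
For $\xi\neq0$ and $\rho\ll\eps\leq1$,
\begin{equation}\label{cover}
\{u\in\supp\chi:|T_u\xi|\leq C\eps|\xi|\}\quad\text{meets $\ll\eps^\kappa\rho^{-d}$ grid cubes of side $\rho$.}
\end{equation}
This holds because these cubes lie in a similar sublevel set with a larger constant.

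Fix $\xi\in\Z^n$. Let $V=\{u\in\supp\chi:|T_u\xi|\leq C\}$ and $\Lambda=\max\{1,r_\xi^{-1}\}$. By \eqref{cover}, $V$ contains $\ll\Lambda^\kappa p^{d\tau-\kappa L}$ points of $p^{-\tau}\Z^d$. For $1\leq X\ll p^L$, it meets $\ll\Lambda^\kappa X^{d-\kappa}$ cubes of side $1/X$. Both bounds are trivial for $\xi=0$.

As $u$ varies over one of these cubes, only $O(X^k)$ vectors with $|\zeta|\asymp X$ are counted by $A(u)$, because $\zeta''$ determines $\zeta'$ up to $O(1)$ choices. By \eqref{cover} again, each such vector is counted at $\ll(Xp^j)^{-\kappa}p^{d\tau}$ grid points $u$. Adding the term $\zeta=0$ and summing over dyadic $X$, we get
\[
p^{-d\tau}\sum_{u\in V\cap p^{-\tau}\Z^d}A(u)\ll\Lambda^\kappa\Bigl(p^{-\kappa L}+p^{-\kappa j}\sum_XX^{n-2\kappa}\Bigr).
\]
If $j+L\geq\max\{2,n/\kappa\}L$, the right side is $\ll N\Lambda^\kappa p^{-\kappa L}$. Inserting this into \eqref{E} gives $\Sigma\ll Np^{(t-\kappa)L}$. If $j=0$, we use $A(u)\ll p^{kL}$ instead and obtain $\Sigma\ll p^{(t+k-\kappa)L}$.

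\subsubsection*{Step 4: choice of scales}
Let $\tau=\lceil(1/2+\eps)N\rceil$, so that the last term of \eqref{cs} is at most $p^{(\alpha-2\eps)N}$. The square of the first term is
\begin{align*}
&\ll Np^{\alpha N}p^{tN-\kappa L}&&\text{with }L=\lfloor(N-\tau)/\max\{2,n/\kappa\}\rfloor,\\
&\ll p^{\alpha N}p^{tN-(\kappa-k)L}&&\text{with }L=N-\tau.
\end{align*}
For small $\eps$, the first choice saves a power if $t<\min\{\kappa/4,\kappa^2/(2n)\}$, and the second does if $t<(\kappa-k)/2$. The saving is independent of $\alpha$, so Lemma \ref{boot} applies.\qed

\subsection{Slices with slope close to an irrational number}
In this and the next two subsections, $n=2$, $\beta=s-1>1/2$, and $\theta_0$ is a fixed irrational number.

\begin{lem}\label{slice}
For each $\eps>0$ there is a bounded open interval $J(\eps)\ni\theta_0$ with the following property. Let $g\in C^1(\R)$ have derivative in $J(\eps)$, let $0\leq i\leq j$, and let $V$ be an interval of length $p^i$. Then
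\[
\#\{a\in D_j:a'\in V,\ |a''-g(a')|\leq C\}\ll_{C,\eps}p^{(\beta+\eps)i}.
\]
In particular, $f_L(\theta,y)\ll p^{\eps L}$ for $\theta\in J(\eps)$.
\end{lem}
\begin{proof}
Let $w$ be the denominator of a convergent of $\theta_0$. Then $|\pi_{\theta_0}v|\geq1/(2w)$ for non-zero $v\in\Z^2$ with $|v'|<w$. So $\pi_{\theta_0}\lambda$ satisfies the hypothesis of Theorem \ref{shm} at the levels $\lfloor\log_pw\rfloor$.

Let $b$ be a large integer and $J(\eps)=(\theta_0-p^{-b},\theta_0+p^{-b})$. Let $\mathcal N(i)$ be the largest number of squares $a+[0,1]^2$, $a\in D_i$, met by a graph with slopes in $J(\eps)$. This class of graphs is invariant under translations and dilations, so $\mathcal N(i+i')\leq\mathcal N(i)\mathcal N(i')$.

Over $[0,p^b]$, such a graph stays within distance $1$ of a line of slope $\theta_0$. Theorem \ref{shm} gives $\mathcal N(b)\ll p^{(\beta+\eps/2)b}$, with a constant independent of $b$. Fix $b$ with $\mathcal N(b)\leq p^{(\beta+\eps)b}$. Then $\mathcal N(i)\ll p^{(\beta+\eps)i}$ for all $i$.

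Finally, write the points to be counted as $a=p^i\bar a+c$ with $c\in D_i$. There are $O(1)$ choices of $\bar a$. For each of them, $c+[0,1]^2$ meets one of $O(1)$ translates of the graph.
\end{proof}

Next we show that exponential sums over slices are rarely large.

\begin{lem}\label{flat}
For each $\eps_0\in(0,1)$ there are an even integer $q$ and an open interval $J_0\ni\theta_0$ with the following property. Let $\theta\in J_0$, $y\in\R$ and $F=\{a\in D_m:|\pi_\theta a+y|\leq C\}$. For all complex numbers $g_a$,
\[
\int_0^1\Bigl|p^{-\beta m}\sum_{a\in F}g_ae(a'v)\Bigr|^qdv\ll_Cp^{-(1-\eps_0)m}\,p^{-\beta m}\sum_{a\in F}|g_a|^q.
\]
\end{lem}
\begin{proof}
Split the strip into $O(C+1)$ strips of vertical width less than $1$. On each of them $a\mapsto a'$ is injective, so we may regard $F$ as a set of integers.

Fix an integer $B\geq12/\eps_0$, put $\eps_1=B^{-2}$, and let $P$ be a large power of $p$. Take $J_0\subset J(\eps_1/2)$. Apply Lemma \ref{slice} to the points of $F$ with their last digits deleted. It shows that every $P$-adic interval has at most $P^{\beta+\eps_1}$ children meeting $F$. After another splitting into boundedly many parts, $F$ lies in a $P$-adic interval of length $P^{BG}$, where $G$ is the largest integer with $P^{BG}\leq p^m$. Put $r=P^{2B}$ and $q=2r$.

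\emph{Uniform subsets.} Call a set uniform if, at each of the $BG$ levels, all intervals meeting it have the same number of children meeting it. Dyadic pigeonholing from the leaves upwards, as in \cite{Bo}, shows that every set has a uniform subset of proportion at least $(2\log_2P+2)^{-BG}\geq P^{-\eps_1BG}$. Remove such subsets from $F$ until fewer than $p^{(\beta-\eps_1)m}$ points remain.

Let $F_1$ be one of the removed sets. It has at least $P^{(\beta-2\eps_1)BG}$ points. We may assume $P^{\eps_1}\geq2$. Then the number of levels of $F_1$ with at most two children is at most $3\eps_1BG/\beta\leq6G/B$. Group the levels into $G$ blocks of length $B$, and call a block good if its first level has at least three children.

\emph{Sums of $r$ points.} Rescale $F_1$ into $[0,1]$, and let $Z$ be the sum of $r$ independent uniform points of it. Let $Z_j$ be the conditional expectation of $Z$ given the $P$-adic intervals of length $P^{-jB}$ containing these points. Thus $Z_G=Z$. Fix $x\in\R$ and put
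\[
\rho_j=\sqrt r\,P^{-jB},\qquad T_j=|Z_j-x|/\rho_j,\qquad w_j=(1+T_j)^{-2}.
\]
Condition on stage $j$. The increment $Z_{j+1}-Z_j$ is a sum of $r$ independent centred variables bounded by $P^{-jB}$. By \eqref{prob},
\[
\mathbb Ew_{j+1}\leq\min\{1,\ 2e^{-T_j^2/8}+4T_j^{-2}P^{-2B}\}.
\]
This is always $\ll w_j$. For large $P$ it is $\ll P^{-B}w_j$ when $T_j\geq\sqrt P$.

In a good block, two independent choices of a first child are distinct and non-adjacent with probability at least $2/9$. So each of the $r$ variables has variance $\gg P^{-2jB-2}$. By \eqref{prob}, $Z_{j+1}$ falls in any given interval of length $\rho_{j+1}$ with probability $\ll P^{1-B}$. Hence $\mathbb Ew_{j+1}\ll P^{1-B}$, which is $\ll P^{2-B}w_j$ when $T_j\leq\sqrt P$.

These constants are absolute. So for large $P$ we have $\mathbb Ew_{j+1}\leq P^3w_j$ in every block, and $\mathbb Ew_{j+1}\leq P^{3-B}w_j$ in good blocks. It follows that
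\[
\mathbb P(Z=x)\leq\mathbb Ew_G\leq P^{9G-BG}\ll p^{-(1-9/B)m}.
\]
The $q$th moment of $(\#F_1)^{-1}\sum_{a\in F_1}e(a'v)$ equals $\sum_x\mathbb P(Z=x)^2$, so it obeys the same bound.

\emph{Conclusion.} Shrink $J_0$ so that $\#F\ll p^{(\beta+1/(qB))m}$. Apply Minkowski's inequality to the removed sets, and bound the remainder trivially using $q\eps_1\geq1$. This gives
\[
\int_0^1\Bigl|p^{-\beta m}\sum_{a\in F}e(a'v)\Bigr|^qdv\ll p^{-(1-10/B)m}.
\]
Since $q$ is even, the same bound holds with any coefficients of modulus at most $1$. If these are supported on $\varrho p^{\beta m}$ points, the integral is also at most $\varrho^q$. Taking a weighted geometric mean, it is $\ll\varrho\,p^{-(1-11/B)m}$.

For general coefficients, normalise $\max|g_a|=1$. Those with $|g_a|\leq p^{-3m}$ are negligible. Apply the last bound to each of the $O(m)$ dyadic level sets of the others.
\end{proof}

\subsection{Few lines are biased}
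Fix $0<\eps_0<\beta-1/2$, and let $q$ and $J_0$ be given by Lemma \ref{flat}. For $\omega\in C_c^\infty(\R)$, a Borel function $c$ with $|c|\leq1$, and $\xi\in\R$, define
\[
S_L[c,\omega](\theta,y)=p^L\int c(x)\,\omega\bigl(p^L(\pi_\theta x+y)\bigr)\,e(-\xi p^L\theta x')\,d\lambda(x).
\]

\begin{lem}\label{iter}
Let $J_1\subset J_0$ be a compact interval and let $i\geq0$ be an integer. Uniformly in $m$, $c$ and $|\xi|\geq p^m$,
\[
\int_{J_1}\int_\R|S_{im}[c,\omega]|^q\,dy\,d\theta\ll_{i,\omega,J_1}p^{-(1-\eps_0)im}.
\]
\end{lem}
\begin{proof}
We use induction on $i$, for all $\omega$ and $J_1$ at once. The claim is trivial for $i=0$ and for bounded $m$. Let $L=im$ and $c_a(x)=c(p^{-m}(a+x))$. By \eqref{ss},
\[
S_{L+m}[c,\omega](\theta,y)=p^{-\beta m}\sum_{a\in D_m}e(-\xi p^L\theta a')\,G_a(\theta,y),
\]
where $G_a(\vartheta,y)=S_L[c_a,\omega](\vartheta,\pi_\vartheta a+p^my)$.

Cover $J_1$ by disjoint intervals $V$ of length $\rho=1/(|\xi|p^L)$, all inside a slightly larger compact interval in $J_0$. Fix $V$ and $y$. Replace $G_a(\theta,y)$ by $G_a(\vartheta,y)$, and bound the supremum over $\vartheta\in V$ by \eqref{sob}. For fixed $\vartheta$, only those $a$ with $|\pi_\vartheta a+p^my|\leq C$ contribute. As $\theta$ runs over $V$, the number $\xi p^L\theta$ runs over a unit interval. So Lemma \ref{flat} gives
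\[
\int_V|S_{L+m}|^q\,d\theta\ll p^{-(1-\eps_0)m-\beta m}\sum_{a\in D_m}\int_V\bigl(|G_a|^q+|\rho\,\partial_\vartheta G_a|^q\bigr)\,d\vartheta.
\]
Differentiating under the integral sign,
\[
|\rho\,\partial_\vartheta G_a|\leq\bigl|S_L[\xi^{-1}(a'+x')c_a,\omega']\bigr|+2\pi\bigl|S_L[x'c_a,\omega]\bigr|,
\]
with both terms evaluated at $(\vartheta,\pi_\vartheta a+p^my)$. The new coefficients are bounded by $1$ because $|\xi|\geq p^m$.

Now sum over $V$, integrate in $y$, and use the induction hypothesis. The change of variable in $y$ gives a factor $p^{-m}$, and the sum over $a$ gives $p^{sm}$. Together they cancel $p^{-\beta m}$.
\end{proof}

\begin{lem}\label{bad}
There are an integer $R$ and an open interval $J\ni\theta_0$ such that, for every oscillating $h$ and every multiple $L$ of $R$, the set
\[
\{(\theta,y)\in J\times\R:|f_L(\theta,y)|\geq p^{-L/R}\}
\]
meets $\ll p^{(1+2\eps_0)L}$ grid squares of side $p^{-L}$.
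\end{lem}
\begin{proof}
Take $R\geq(3q+6)/\eps_0$, and $J\subset J(1/(2R))$ with compact closure in $J_0$. Put $m=L/R$, which we may assume to be large. Let $\omega=1$ on an interval containing $0$ and $\supp h$. Then $h(v)=\omega(p^{-2m}v)\int\hat h(\eta)e(\eta v)\,d\eta$. Hence
\[
|f_L|\leq p^{2m}\int|\hat h(\eta)|\,|S_{L-2m}[c,\omega]|\,d\eta,\qquad\xi=p^{2m}\eta,\quad c(x)=e(p^L\eta x'').
\]
We have $\hat h(\eta)\ll|\eta|^3$, and $S_{L-2m}\ll p^{m/2}$ by Lemma \ref{slice}. So the range $|\eta|<p^{-m}$ contributes $O(p^{-3m/2})$. Lemma \ref{iter} applies in the remaining range. By the inequalities of Minkowski and Chebyshev, the subset of $J\times\R$ where $|f_L|\geq p^{-m}/2$ has area
\[
\ll p^{3qm-(1-\eps_0)(L-2m)}.
\]
Lemma \ref{slice} also gives $|\nabla f_L|\ll p^{L+m/2}$ on $J\times\R$. Thus $|f_L|\geq p^{-m}/2$ within distance $p^{-L-2m}$ of any point where $|f_L|\geq p^{-m}$. The number of squares is therefore $\ll p^{(1+\eps_0)L+(3q+6)m}\leq p^{(1+2\eps_0)L}$.
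\end{proof}

\subsection{Irrational tangents, proof of Theorem \ref{plane}(1)}
Let $x_0=(u_0,\phi(u_0))$ and $\theta_0=\phi'(u_0)$. We will choose $\eps_2>0$ small, and then $\eps>0$ smaller still. Shrink $U$ so that $\phi'(U)\subset J\cap J(\eps)$ and $|\phi''(u)|\gg|u-u_0|^{\ell-2}$ on $U$. By Lemma \ref{slice}, $\eps$ is admissible.

Let $h$ be oscillating and let $\tau=\lceil2N/3\rceil$. Let $\nu$ be the measure that places mass $p^{-\beta\tau}$ at $u_b$ for each $b$ contributing to \eqref{lin}. Then
\[
I_N\ll\int\sup_y|f_{N-\tau}(\phi'(u),y)|\,d\nu(u)+p^{(\eps-1/3)N}.
\]
By Lemma \ref{slice}, the integrand is $\ll p^{\eps N}$, and $\nu(V)\ll p^{\eps N}|V|^\beta$ for intervals with $|V|\geq p^{-\tau}$. So the range $|u-u_0|\leq p^{-\eps_2N}$ contributes $\ll p^{(2\eps-\beta\eps_2)N}$. Let $\tilde\nu$ be the image under $\phi'$ of the rest of $\nu$. Then
\begin{equation}\label{dir}
\tilde\nu(V)\ll p^{(\eps+\ell\eps_2)N}|V|^\beta\qquad(|V|\geq p^{-\tau}).
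\end{equation}

By Dirichlet's theorem, each $\theta$ is within $1/(wp^{N/7})$ of a reduced fraction with denominator $w\leq p^{N/7}$. The slopes with $w<p^{N/100}$ lie in $O(p^{N/50})$ intervals of length $p^{-N/7}$. By \eqref{dir} and $\beta>1/2$, they contribute $\ll p^{(2\eps+\ell\eps_2-1/20)N}$.

For any other $\theta$, let $L$ be the largest multiple of $R$ with $p^L\leq w/2$. For large $N$ we have $N/101\leq L\leq N/7$ and $2L\leq N-\tau$. If $v\in\Z^2$ is non-zero and $|v'|<p^L$, then
\[
|\pi_\theta v|\geq\frac1w-\frac{|v'|}{w^2}\geq\frac1{2w}\gg p^{-L}.
\]
So an interval of length $p^{-L}$ contains $\pi_\theta a$ for only $O(1)$ points $a\in D_L$.

Let $n_L(\theta)$ be the number of squares from Lemma \ref{bad} in the column containing $\theta$. Two applications of \eqref{rec} and Lemma \ref{slice} give
\[
\sup_y|f_{N-\tau}(\theta,y)|\ll p^{\eps(N-\tau-2L)}\sup_y|f_{2L}(\theta,y)|\ll p^{\eps N}\bigl(p^{-L/R}+p^{-\beta L}n_L(\theta)\bigr).
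\]
By \eqref{dir} and Lemma \ref{bad}, the slopes with a given $L$ contribute
\[
\ll p^{2\eps N}\bigl(p^{-L/R}+p^{\ell\eps_2N}p^{(1+2\eps_0-2\beta)L}\bigr).
\]
There are $O(N)$ values of $L$, and $1+2\eps_0-2\beta<0$. Moreover $R$ does not depend on $\eps_2$ or $\eps$. Choosing these two numbers small, we get $I_N\ll p^{-\gamma N}$ for some $\gamma>0$. Lemma \ref{boot} finishes the proof.\qed

\subsection{Rational tangents, proof of Theorem \ref{plane}(2) and (3)}
By part (1), we may assume that the tangent at $x_0$ is rational. A matrix in $\mathrm{GL}_2(\Z)$ makes it horizontal. This replaces $D$ by a subset of $\Z^2$ whose elements are distinct modulo $p$, which Section \ref{prelim} allows. In case (3) we only need to exchange the coordinates, if anything. After shrinking $U$,
\[
|\phi'(u)|\asymp|u-u_0|^{\ell-1},\qquad|\phi''(u)|\asymp|u-u_0|^{\ell-2}.
\]

Let $\alpha$ be admissible and let $h$ be oscillating. Split $\chi$ into a part supported within $O(p^{-N/\ell})$ of $u_0$ and $O(N)$ other parts. The first part contributes $\ll p^{(t-1/\ell)N}$ to $I_N$ by \eqref{triv}. Each other part $\chi_m$ is bounded and supported on an interval where $|u-u_0|\asymp p^{-m}$, for some integer $0\leq m\leq N/\ell$. We arrange that $\chi_m'\ll p^m$. Put
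\[
\Delta=(\ell-1)m,\qquad N_1=N-\ell m,\qquad\mathcal E=p^{tN-m-N_1/12}.
\]
We will show that
\begin{equation}\label{claim}
I_N(\chi_m)\ll(Np^{\alpha N}\mathcal E)^{1/2}+\mathcal E.
\end{equation}
Since $m+N_1/12\geq N/\max\{\ell,12\}$, part (2) then follows from Lemma \ref{boot}. For bounded $N_1$, \eqref{claim} follows from \eqref{triv}, so assume that $N_1$ is large.

\subsubsection*{Step 1: linearisation}
Let $0\leq L\leq N_1/4$ be an integer to be chosen later. Put
\[
\tau=N-\Delta-L,\qquad Q=p^{\tau-m}=p^{N_1-L}.
\]
Repeat the proof of \eqref{lin}. The Taylor error is now $\ll p^{N-2\tau+m-\Delta}=p^{2L-N_1}$, and the error in $\chi_m$ is $O(1/Q)$. With \eqref{triv} this gives
\begin{equation}\label{lin2}
I_N(\chi_m)=p^{-\beta\tau}\sum_{b\in D_\tau}\chi_m(u_b)f_{\Delta+L}(\theta_b,y_b)+O(\mathcal E).
\end{equation}
Here $b'$ ranges over an interval of length $O(Q)$. On it, the function $\psi(v)=-p^{\tau+\Delta}\phi(p^{-\tau}v)$ satisfies
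\[
|\psi'|\asymp1,\qquad|\psi''|\asymp1/Q,\qquad p^\Delta y_b=p^\Delta b''+\psi(b').
\]
Write $\vartheta_b=p^\Delta\theta_b=-\psi'(b')$.

\subsubsection*{Step 2: rescaling the slope}
Let $i=\min\{L,\Delta\}$. A $\lambda$-random point can be written as $p^{-i}a+p^{-\Delta}(c+x)$, where $a\in D_i$ and $c\in D_{\Delta-i}$ are uniform, $x$ has law $\lambda$, and the three are independent. For an integer $\omega$, let $\lambda_\omega$ be the unnormalised distribution of
\[
(p^{-i}a'+p^{-\Delta}x',\ x'')\quad\text{on the event }a''=\omega.
\]
We consider only those $\omega$ with $\lambda_\omega\neq0$; they satisfy $\omega\ll p^i$. Let $f_L^\omega$ be defined like $f_L$, with $\lambda_\omega$ in place of $\lambda$. Then
\[
f_{\Delta+L}(\theta_b,y_b)=p^{\Delta-s(\Delta-i)}\sum_{\omega,c}f_L^\omega(\vartheta_b,Y),\qquad Y=p^\Delta y_b+p^{\Delta-i}\omega+\pi_{\theta_b}c.
\]

Only triples $(b,\omega,c)$ with $Y\ll1$ contribute. Put $w=p^{-\beta\tau+\Delta-s(\Delta-i)}$. Then $w\|\lambda_\omega\|$ is $p^{\tau+\Delta}$ times the probability that the digits of a random point produce the triple. If $Y\ll1$, that point lies within $O(p^{-\tau-\Delta})$ of $M$. So the sum of $w\|\lambda_\omega\|$ over the contributing triples is $\ll p^{\alpha N}$. By Cauchy--Schwarz, the square of the main term in \eqref{lin2} is
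\begin{equation}\label{cs2}
\ll p^{\alpha N}w\sum_{b,\omega,c}\frac{|f_L^\omega(\vartheta_b,Y)|^2}{\|\lambda_\omega\|}.
\end{equation}

\subsubsection*{Step 3: mean square of the rescaled slices}
Suppose that the point defining $\lambda_\omega$ lies in a given square of side $p^{-L}$. This leaves $O(1)$ choices of $a$. For each of them it confines $x$ to a rectangle with sides $O(p^{i-L})$ and $p^{-L}$. So the square has $\lambda_\omega$-measure
\[
\ll p^{-si}p^{i-sL}=\Gamma p^{-2L},\qquad\Gamma=p^{tL+(t-1)i}.
\]
By Plancherel's theorem, the substitution $\xi=(-\vartheta\eta,\eta)$, and \eqref{energy},
\[
\int_{|\vartheta|\leq C}\int_\R|f_L^\omega|^2\,dy\,d\vartheta=\int_{|\xi'|\leq C|\xi''|}\frac{|\hat h(p^{-L}\xi'')|^2}{|\xi''|}|\hat\lambda_\omega(\xi)|^2\,d\xi\ll p^{-L}\Gamma\|\lambda_\omega\|.
\]
The operators $p^{-L}\partial_y$ and $p^{-L}\partial_\vartheta$ replace $h$ by $h'$ and multiply $\lambda_\omega$ by a bounded function. So the same bound holds for these derivatives. By \eqref{sob}, the suprema of $|f_L^\omega|^2$ over the grid squares of side $p^{-L}$ with $|\vartheta|\leq C$ sum to $O(p^L\Gamma\|\lambda_\omega\|)$.

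Divide $\R/\Z$ into arcs $W$ of length $p^{-i}$, and let $W(b')$ be the arc containing $p^{-\Delta}\psi(b')$. The condition $Y\ll1$ forces $p^iy_b+\omega\ll1$. Thus $\omega$ lies in a set of $O(1)$ integers that depends only on $W(b')$. Given $b'$ and $\omega$, there are $O(1)$ choices of $b''$ and $O(p^{\Delta-i})$ choices of $c$. Moreover,
\[
Y\equiv\psi(b')+O(p^{-L})\pmod 1,
\]
since either $i=L$, or $i=\Delta$ and $c=0$. Finally, $wp^{\Delta-i}\Gamma=p^{tN-m}/Q$. Therefore \eqref{cs2} is
\[
\ll p^{\alpha N+tN-m}\mathcal A,\qquad\mathcal A=\frac1Q\sum_{b'}H_{W(b')}(\vartheta_b,\psi(b')).
\]
Here each $H_W\geq0$ is a function on $[-C,C]\times\R/\Z$ that is constant on grid squares of side $p^{-L}$, and its values on these squares sum to $O(p^L)$. It remains to show that $\mathcal A\ll Np^{-N_1/12}$.

\subsubsection*{Step 4: exponential sums}
The $b'$ for which $\vartheta_b$ lies in a given interval of length $p^{-L}$ form an interval $V$ of length $O(Qp^{-L})$. Let $\zeta_1,\zeta_2$ be integers with $|\zeta_1|\leq c_0p^i$ and $|\zeta_2|\leq p^L$, where $c_0>0$ is a small constant. By \eqref{vdc},
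\[
\sum_{b'\in V}e\bigl((p^{-\Delta}\zeta_1+\zeta_2)\psi(b')\bigr)\ll
\begin{cases}
(Q/|\zeta_2|)^{1/2}&\text{if }\zeta_2\neq0,\\
p^\Delta/|\zeta_1|&\text{if }\zeta_2=0,\ \zeta_1\neq0.
\end{cases}
\]
Let $W'$ be an arc of length $p^{-L}$. Majorising arcs by Fej\'er kernels, we obtain
\begin{align}
\#\{b'\in V:\psi(b')\in W'\}&\ll p^{-L}\bigl(Qp^{-L}+Q^{1/2}p^{L/2}\bigr)\ll Qp^{-2L},\label{one}\\
\#\{b'\in V:\psi(b')\in W',\ W(b')=W\}&\ll p^{-L-i}\bigl(Qp^{-L}+Q^{1/2}p^{3L/2}+Np^\Delta\bigr).\label{two}
\end{align}
In \eqref{one} we used $Q\geq p^{3L}$.

If $N_1-\Delta\geq N_1/6$, take $L=\lfloor N_1/12\rfloor$. Then \eqref{two} is $\ll NQp^{-2L-i}$. Summing over the $p^i$ arcs $W$ gives $\mathcal A\ll Np^{-L}$.

If $N_1-\Delta<N_1/6$, take $L=\lfloor N_1/4\rfloor$. The number of arcs $W(b')$ that occur is $\ll1+Qp^{i-\Delta}\ll p^{N_1/6}$. So \eqref{one} gives $\mathcal A\ll p^{N_1/6-L}\ll p^{-N_1/12}$. This proves \eqref{claim} and part (2).

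In part (3), all the non-zero measures $\lambda_\omega$ coincide. So $H_W$ can be taken independent of $W$. With $L=\lfloor N_1/4\rfloor$, \eqref{one} gives $\mathcal A\ll p^{-N_1/4}$. The error in Step 1 is $O(p^{tN-m-N_1/2})$. Hence \eqref{claim} holds with $4$ in place of $12$.\qed

\subsection{Sharpness, proof of Proposition \ref{sharp}}
Let $\nu$ be a missing digits measure on $\R$ of dimension $a$, with $0$ among its digits. Then $\nu([0,\delta])\gg\delta^a$, and the possible values of $a$ are dense in $(0,1)$.

For (1), let $\lambda$ be the product of Lebesgue measure on $[0,1]$ with $\nu$. Then $s=1+a$ and $\lambda(M^\delta)\gg\delta^{1/\ell+a}$. So \eqref{main} fails if $a<1-1/\ell$.

For (2), let $M$ be given by $x_n=x_1x_2+x_3x_4+\cdots$, where the last term is $x_{n-1}^2$ if $n$ is even. Among $x_1,\dots,x_{n-1}$, take Lebesgue measure in the odd coordinates and the point mass at $0$ in the even ones. Take $\nu$ in $x_n$. For odd $n$ we get $s=(n-1)/2+a$ and $\lambda(M^\delta)\gg\delta^a$. For even $n$ we get $s=n/2+a$ and $\lambda(M^\delta)\gg\delta^{1/2+a}$. In both cases \eqref{main} fails when $s<(n+1)/2$.\qed

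\section{Quadratic residue digits: proof of Proposition \ref{QR}}
The statement about $s$ is clear. Let $\lambda_1$ be the one-dimensional factor of $\lambda$. Then
\[
\hat\lambda_1(\xi)=\hat\lambda_1(p^{-j}\xi)\prod_{i=1}^jg(p^{-i}\xi),
\]
where $g=g_0+g_1$ with
\[
g_0(v)=\frac1{p-1}\sum_{a=1}^{p-1}e(-av),\qquad g_1(v)=\frac1{p-1}\sum_{a=1}^{p-1}\Bigl(\frac ap\Bigr)e(-av).
\]
For every real $v$, and with absolute constants,
\[
\sum_{r\bmod p}|g_0(v+r/p)|\ll\log p,\qquad\sum_{r\bmod p}|g_1(v+r/p)|^2\geq1,\qquad|g_1(v)|\ll\frac{\log p}{\sqrt p}.
\]
The last bound follows by completion from the size of Gauss sums. Hence for large $p$ we have $\sum_r|g(v+r/p)|\geq c\sqrt p/\log p$ for all $v$, with $c>0$ absolute.

For $|v|\leq1/2$, the real part of $e(v/2)\hat\lambda_1(v)$ is positive, so $|\hat\lambda_1(v)|\gg_p1$. Summing over one digit of $\xi$ modulo $p^j$ at a time, starting with the highest, gives
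\[
\sum_{\xi\in\Z,\,|\xi|\leq p^j/2}|\hat\lambda_1(\xi)|\gg_p(c\sqrt p/\log p)^j.
\]
Taking $n$th powers yields $\dim_{l^1}\lambda\leq n/2+o(1)$.\qed

\section{Proofs of Theorems \ref{A}, \ref{B}, \ref{C}}
\subsection{Theorem \ref{A}}
The measure bound follows from Corollary \ref{cor}(2). By AD-regularity, $M\cap K$ can then be covered by $O(\delta^{1-s})$ balls of radius $\delta$. So its $(s-1)$-dimensional Hausdorff measure is finite.

\subsection{Theorem \ref{B}}
By Theorem \ref{plane}(1), $\lambda$ is equidistributed around an open subset of $M$ containing $M\cap K$. Choose a compact neighbourhood $M_0$ of $M\cap K$ inside this subset. Then $\lambda(M_0^\delta)\ll\delta$, and $M\setminus M_0$ is at a positive distance from $K$.

\subsection{Theorem \ref{C}}
The curve has four points of type $\ell$, with tangents parallel to the axes. One of them is the origin. The curvature is non-zero elsewhere. Apply Theorem \ref{plane}(2) or (3) at the four points and Corollary \ref{cor}(2) on the rest, noting that $2-1/\ell\geq7/4$. Sharpness follows from Proposition \ref{sharp}(1).

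\section{Further discussions}\label{further}
The following problems are left open.
\begin{itemize}
\item In the plane, what remains of Conjecture \ref{strong} is a local question at rational tangents of type at most $11$. For circles the undecided range is $3/2<s\leq7/4$. Near a rational slope Lemma \ref{slice} can fail, and the proof of Theorem \ref{plane}(1) depends on it.

\item For hypersurfaces with non-vanishing curvature in $\R^n$, $n\geq3$, the optimal threshold lies between $(n+1)/2$ and $(n+2)/2$. In higher codimension the gap is wider. For the Veronese curve in $\R^3$, Corollary \ref{cor} gives $3-1/24$, while Conjecture \ref{strong} predicts $3-1/3$. In these ranges \cite[Theorem 2.5]{Yu} still covers structured digit sets that our results do not.

\item We expect Theorem \ref{plane}(1) to hold for all $s>1$. The number $3/2$ arises at a single point of the proof. Lemma \ref{bad} allows about $p^L$ biased lines at scale $p^{-L}$, and we show only that each line carries a proportion of at most about $p^{-2(s-1)L}$ of the mass near the curve.
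\end{itemize}

\end{document}
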